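\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\title{Growth exponents for matrices with few distinct entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\hull}[1]{\langle #1\rangle}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\K}{\mathbf{K}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\veps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\maketitle

\begin{abstract}
Let $N(r,L)$ be the largest size of a square matrix of rank at most $r$ that has zeros on the diagonal and elements of a finite set $L$ elsewhere. We prove Bukh's conjecture that, over every field, $N(r,L)$ is either linear or at least quadratic in $r$. We then attach to $L$ an integer $D$ such that $N(r,L)=O(r^D)$, and show that $N(r,L)=r^{D-o(1)}$ for a wide class of sets. The class contains all sets with $D\leq 3$, and all subsets of prime fields $\F_p$. In particular, $N(r,L)=r^{\abs{L}-o(1)}$ for every $L\subseteq\F_p\setminus\{0\}$.
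\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
Many bounds in extremal combinatorics, such as the Frankl--Wilson theorem \cite{FW}, hold because a matrix with a constant diagonal and few other entries has large rank. Bukh \cite{Bukh} asked how much this property alone can give.

Throughout, $L=\{\alpha_1,\dotsc,\alpha_k\}$ is a non-empty finite set of non-zero elements of a field. An \emph{$L$-matrix} is a square matrix with zeros on the diagonal and elements of $L$ in all other positions. We write $N(r,L)$ for the largest size of an $L$-matrix of rank at most $r$. The set $L$ is fixed, and implicit constants may depend on it.

The polynomial method gives $N(r,L)=O(r^k)$. It sometimes gives more when applied modulo a prime, or modulo another ideal. Our aim is to show that in many cases the best bound of this kind has the right exponent.

\subsection{Earlier work}
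A \emph{primitive linear relation} on $L$ is an identity $\sum A_i\alpha_i=0$ with integer coefficients satisfying $\sum A_i=1$. Bukh \cite[Theorem~3]{Bukh} proved that $N(r,L)=O(r)$ if there is no such relation, and that $N(r,L)=\Omega(r^{3/2})$ if there is one. He obtained the exponent $5/3$ for $\abs{L}\leq 3$, and the exponent $2$ for $\abs{L}=2$ and for $L\subset\Z$. He conjectured that the exponent $2$ is always attained.

Less is known above the quadratic threshold. Answering another question of Bukh, Rakhmonov and Yip \cite{RY} recently proved that $N(r,L)=\Theta(r^3)$ for all three-element sets $L\subseteq\F_p\setminus\{0\}$. They also found a family of three-element sets of integers with cubic growth.

The constructions in \cite{Bukh,RY} use a fixed arrangement of subspaces over a finite field. In our constructions the number of subspaces grows with the size of the matrix, and the subspaces need not be arranged like any linear matroid.

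\section{Statement of results}
All the matrices that we construct are symmetric.

\subsection{Sets of superlinear growth}
We begin by settling Bukh's conjecture.

\begin{theorem}[Proof is in Subsection~\ref{subsec:square}]\label{thm:square}
If $L$ satisfies a primitive linear relation, then $N(r,L)=\Omega(r^2)$.
\end{theorem}

\subsection{Relations of higher order}
Let $\Gamma$ be an abelian group. Denote by $[g]$ the basis element of the group ring $\Z[\Gamma]$ that corresponds to $g\in\Gamma$, and by $I$ the ideal generated by the elements $[0]-[g]$. For $K\subseteq\Gamma$, let $\Z K$ be the integer span of $\{[g]:g\in K\}$. The \emph{$d$-hull} of $K$ is
\[
 \hull{K}_d=\{g\in\Gamma : [g]\in\Z K+I^{d+1}\}.
\]
We say that $K$ is \emph{$d$-dense} if $\hull{K}_d=\Gamma$. Informally, $g\in\hull{K}_d$ means that every polynomial of degree at most $d$ that vanishes on $K$ also vanishes at $g$, whatever abelian group its values lie in.

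Hulls of $L$ are always taken in the additive group $\Lambda$ generated by $L$. Define
\[
 D(L)=\min\{d : 0\notin\hull{L}_d\}.
\]
The polynomial $\prod_i(x-\alpha_i)$ shows that $D(L)\leq\abs{L}$. Since $\Z[\Lambda]/I^2\cong\Z\oplus\Lambda$, the set $\hull{L}_1$ consists of the integer affine combinations of elements of $L$. So $D(L)\geq 2$ if and only if $L$ satisfies a primitive linear relation. For $L\subset\Z$, we have $D(L)>d$ if and only if there are integers $A_i$ with
\[
 \sum_i A_i=1,\qquad \sum_i A_i\alpha_i^j=0\quad\text{for }j=1,\dotsc,d.
\]

\begin{theorem}[Proof is in Section~\ref{sec:upper}]\label{thm:upper}
For every $L$ we have $N(r,L)=O(r^{D(L)})$.
\end{theorem}

\begin{theorem}[Proof is in Section~\ref{sec:main}]\label{thm:lower}
Let $d\geq 1$. If $L$ is $d$-dense and $0\in\hull{L}_{d+1}$, then $N(r,L)\geq r^{d+2-o(1)}$.
\end{theorem}

The second hypothesis of Theorem~\ref{thm:lower} is necessary, by Theorem~\ref{thm:upper}. The density hypothesis holds automatically in the next two results. The first of them classifies the sets of quadratic growth, and finds the exponent of every set with at most three elements.

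\begin{corollary}[Proof is in Section~\ref{sec:main}]\label{cor:three}
Over any field, the following hold.
\begin{enumerate}
\item If $D(L)=1$, then $N(r,L)=\Theta(r)$.
\item If $D(L)=2$, then $N(r,L)=\Theta(r^2)$.
\item If $D(L)\geq 3$, then $N(r,L)\geq r^{3-o(1)}$. The exponent is sharp when $D(L)=3$.
\end{enumerate}
\end{corollary}

For example, the coefficients $(18,-25,8)$ show that $N(r,\{10,12,15\})=r^{3-o(1)}$ over $\Q$.

\begin{corollary}[Proof is in Section~\ref{sec:main}]\label{cor:prime}
For every prime $p$ and every non-empty $L\subseteq\F_p\setminus\{0\}$ we have $N(r,L)=r^{\abs{L}-o(1)}$.
\end{corollary}

This extends the exponent found in \cite{RY} to sets of every size. For $\abs{L}=3$ the result of \cite{RY} is sharper, as it has no $o(1)$ term.

\subsection{Closure systems}
A \emph{closure system} on a finite set $E$ is a family of subsets of $E$ that contains $E$ and is closed under intersection. Call a matrix indexed by $X\times X$ \emph{$\theta$-thin} if it is symmetric, its entries are $0$ and $1$, its diagonal entries are $1$, and its rank over $\Q$ is at most $\abs{X}^\theta$. The \emph{pattern} of a pair $(x,y)$ in a family of such matrices $(U_e)$ is the set $\{e:U_e(x,y)=1\}$. The following is one of the two ingredients of Theorem~\ref{thm:lower}.

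\begin{theorem}[Proof is in Subsection~\ref{subsec:closure}]\label{thm:closure}
Let $\M$ be a closure system on $E$ in which every set of at most $d$ elements lies in a member other than $E$. Then for every $\theta>1/(d+1)$ there are a set $X$ with $\abs{X}\geq2$ and $\theta$-thin matrices $(U_e)_{e\in E}$ on $X$ such that every off-diagonal pattern belongs to $\M\setminus\{E\}$.
\end{theorem}

Closure systems also govern $L$-intersecting families, by a theorem of F\"uredi \cite{Furedi}. In that setting the $U_e$ have to be equivalence relations, and the analogue of Theorem~\ref{thm:closure} is false. Kupavskii and Terekhov \cite{KT} showed that the exponent there is determined by almost entropic matroids.

\section{Upper bounds}\label{sec:upper}
The next argument is the usual polynomial method (see \cite{FW,BFKS,Bukh}), written for the group ring.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
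Let $M$ be an $n$-by-$n$ $L$-matrix of rank at most $r$, and let $G\subseteq\Lambda^n$ be the group generated by its rows. We first show that $G$ has $O(r)$ generators.

Let $F_0$ be the prime field. The ring $F_0[L]$ is a finitely generated domain over $F_0$. By the Nullstellensatz, its maximal ideals have zero intersection, and their residue fields are finite extensions of $F_0$. Hence there are finitely many residue fields $F_1,\dotsc,F_t$ such that the $F_0$-span of $L$ injects into $\prod F_j$. The image of $M$ over each $F_j$ has rank at most $r$. So the $F_0$-span of the rows of $M$ has dimension $s\leq r\sum_j[F_j:F_0]$, and $G$ is isomorphic to $\Z^s$ or to $\F_p^s$.

Put $D=D(L)$. If $g_1,\dotsc,g_s$ generate $G$, then the abelian group $\Z[G]/I^{D+1}$ is generated by the $\binom{s+D}{D}$ products of at most $D$ factors $[0]-[g_i]$. Let $A=\Z[\Lambda]/(\Z L+I^{D+1})$, and let $a\neq0$ be the class of $[0]$ in $A$. The coordinate projections give a homomorphism $\Z[G]/I^{D+1}\to A^n$. It maps the $i$-th row of $M$ to the vector with $a$ in position $i$ and zeros elsewhere. The image therefore contains $(\Z a)^n$, which needs $n$ generators. A subgroup of a finitely generated abelian group needs no more generators than the group does. Thus $n\leq\binom{s+D}{D}$.
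\end{proof}

\section{Constructions}
\subsection{Matrices of size \texorpdfstring{$\Omega(r^2)$}{r\^{}2}}\label{subsec:square}
\begin{proof}[Proof of Theorem~\ref{thm:square}]
Write the relation as
\[
 \beta_0+\dotsb+\beta_q-\gamma_1-\dotsb-\gamma_q=0,\qquad \beta_i,\gamma_i\in L.
\]
By appending equal terms to both lists, we may assume that $q$ is prime. Let $\ell_0,\dotsc,\ell_q$ be pairwise non-proportional linear forms on $\F_q^2$. For non-zero $u\in\F_q^2$, let $j(u)$ be the unique index with $\ell_{j(u)}(u)=0$. For $i\neq j(u)$ put $\psi_i(u)=\gamma_{i-j(u)}$, with the subscript taken modulo $q+1$. Then
\begin{equation}\label{eq:psi}
 \sum_{i\neq j(u)}\psi_i(u)=\gamma_1+\dotsb+\gamma_q.
\end{equation}

Let $X=(\F_q^2)^m$. For $z\in X$, set $\Psi_i(z)=\psi_i(z_t)$, where $t$ is the least index with $\ell_i(z_t)\neq0$. If there is no such index, set $\Psi_i(z)=\beta_i$. Define a symmetric matrix on $X$ by
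\[
 M(x,y)=\sum_{i=0}^q\Psi_i(x-y)-(\gamma_1+\dotsb+\gamma_q).
\]
Its diagonal is zero. If $x\neq y$, let $u$ be the first non-zero coordinate of $x-y$. Then $\Psi_i(x-y)=\psi_i(u)$ for all $i\neq j(u)$. By \eqref{eq:psi}, $M(x,y)=\Psi_{j(u)}(x-y)\in L$.

To bound the rank, split the matrix $\Psi_i(x-y)$ into $m+1$ parts according to the value of $t$. The $t$-th part depends on $y$ only through $\ell_i(y_1),\dotsc,\ell_i(y_{t-1})$ and $y_t$, so it has at most $q^{t+1}$ distinct columns. The part where $t$ does not exist has at most $q^m$ distinct columns. Hence $M$ has size $q^{2m}$ and rank at most $3(q+1)q^{m+1}+1$. As $q$ is fixed and $m$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Gluing thin matrices}
We identify a $0$--$1$ matrix on $X$ with a subset of $X\times X$, and a pair in $X^m\times X^m$ with a word of length $m$ over the alphabet $X\times X$. Tensor powers of $\theta$-thin matrices are $\theta$-thin. The pattern of a word in the tensor powers of a family is the intersection of the patterns of its symbols. (For set systems this product was used in \cite{RT}.)

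\begin{lemma}\label{lem:glue}
Let $\abs{X}\geq2$, let $V_1,\dotsc,V_t$ be $\theta$-thin matrices on $X$, and let $A_1,\dotsc,A_t$ be symmetric subsets of $X\times X$. Suppose that $V_i=V_j$ on $A_i\cap A_j$ for all $i,j$. Then for every $\theta'>\theta$ there are an integer $m$ and a $\theta'$-thin matrix on $X^m$ that agrees with $V_i^{\otimes m}$ on $A_i^m$ for every $i$.
\end{lemma}
\begin{proof}
It is enough to treat $t=2$. Indeed, a matrix glued from $V_1,\dotsc,V_{t-1}$ agrees with $V_t^{\otimes m}$ on the intersection of $\bigcup_{i<t}A_i^m$ with $A_t^m$, so these two matrices can be glued in turn. Call the two given matrices $U,W$, and the two sets $A,B$.

We write $P_0^*Q_1P_1^*\dotsm Q_sP_s^*$ for the sum of the matrices
\[
 P_0^{\otimes m_0}\otimes Q_1\otimes P_1^{\otimes m_1}\otimes\dotsb\otimes Q_s\otimes P_s^{\otimes m_s}
\]
over all $m_0+\dotsb+m_s=m-s$. Its entries count the ways to parse a word. If the $P_i$ are $\theta$-thin, then its rank is at most $(m+1)^s\abs{X}^{s+\theta m}$. For fixed $s$ and large $m$, this increases the exponent $\theta$ by an arbitrarily small amount.

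Let $a=U\setminus W$, $b=W\setminus U$ and $c=U\cap W$, and let $z$ be the set of remaining symbols. In the expressions below each $P_i$ contains $c$ and each $Q_i$ is disjoint from $c$. So we may delete the symbols of $c$ from a word before evaluating.

First consider
\[
 T=U^*-W^*aU^*+U^*bW^*aU^*.
\]
The three terms are the indicators of the words of shapes $a^*$, $b^*a^+$ and $a^*b^+a^+$, where $+$ denotes at least one repetition. So $T$ is the indicator of the empty word and of the words of shape $a^+b^+a^+$. In particular, $T=1$ where $U^{\otimes m}=W^{\otimes m}=1$, and $T=0$ where $U^{\otimes m}\neq W^{\otimes m}$. Replace $X,U,W,A,B$ by their $m$-th powers, and increase $\theta$ slightly. We may then assume that there is a $\theta$-thin matrix $T$ on $X$ that contains $c$ and is disjoint from $a\cup b$.

Now put $a_1=a\cap B$, $b_1=b\cap B$ and $b_0=b\setminus B$, and define
\[
 V=U^*+U^*b_1W^*-U^*a_1W^*+U^*a_1T^*b_0W^*.
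\]
On a word containing a symbol of $z$, only the last term can be non-zero. That term is at most $1$, since the displayed symbols must be the last $a$ and the first $b$. On a word with no symbol of $z$, all terms vanish unless the word has shape $a^*b^*$. For such a word, $V=0$ if its first $b$ lies in $b_0$ or its last $a$ lies in $a_1$, and $V=1$ otherwise. Thus $V$ is a symmetric $0$--$1$ matrix with unit diagonal.

Words in $A^m$ have no symbols in $a_1\cup b_1$, because $U=W$ on $A\cap B$. So $V=U^{\otimes m}$ on $A^m$. In a word of $B^m$ every $a$ lies in $a_1$ and every $b$ lies in $b_1$. So $V=W^{\otimes m}$ on $B^m$.
\end{proof}

\subsection{Matrices from closure systems}\label{subsec:closure}
We shall construct the matrices $U_e$ one at a time. To make this possible, we first embed $\M$ in a larger system. In it, whenever a new matrix is constrained by the earlier ones, it can locally copy one of them.

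\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $\cl$ be the closure operator of $\M$, and let $\rho\geq d+1$ be the least size of a set whose closure is $E$. Form a set $\widetilde E$ that has $\abs{E}$ elements of \emph{type} $H$ for each $H\in\M$. Denote the type of $j$ by $H_j$.

Call $S\subseteq\widetilde E$ \emph{saturated} if one can choose elements $e_j\in H_j$, for some of the $j\in S$, so that the closure of the chosen elements contains $H_j$ for every $j\in S$. If $S$ and $S'$ are saturated, then so is $S\cup S'$. To see this, use the choices of $S$ on $S$, and those of $S'$ on $S'\setminus S$. The resulting closure contains the types of the elements of $S\cap S'$, and hence all the choices of $S'$. So every $S$ has a largest saturated subset $S^\circ$. Put
\[
 H(S)=\cl\Bigl(\bigcup_{j\in S^\circ}H_j\Bigr),\qquad \overline S=S\cup\{j:H_j\subseteq H(S)\}.
\]
If $T\subseteq\overline S$ is saturated, then the same argument shows that $S^\circ\cup(T\cap S)$ is saturated, and so $T\cap S\subseteq S^\circ$. It follows that $H(\overline S)=H(S)$. Hence $S\mapsto\overline S$ is a closure operator.

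Order $\widetilde E$ so that $\abs{H_j}$ is non-increasing. A \emph{trace} on an initial segment is the intersection of a closed set with that segment.

\smallskip
\textsc{Claim.} \emph{Let $G$ be a trace on the predecessors of $n\in\widetilde E$. Suppose that $n\notin\overline G$, and that $\overline{G\cup\{n\}}$ contains a predecessor $i\notin G$. Then $\overline{G\cup\{n\}}=\overline{G\cup\{j\}}$ for some predecessor $j$ of $n$.}

Let $H=H(G\cup\{n\})$. It contains $H_i$, whereas $H(G)$ does not. So $n\in(G\cup\{n\})^\circ$ and $H_n\subseteq H$. There is a predecessor $j\notin G$ of type $H$. Indeed, if $H=H_n$, then the ordering forces $H_i=H$, and we take $j=i$. Otherwise all elements of type $H$ precede $n$. They form a saturated set, so they do not all lie in $G$. Now replace $n$ by $j$ in $(G\cup\{n\})^\circ$, and let $j$ make the choice that $n$ made. The resulting set is saturated. Thus $n\in\overline{G\cup\{j\}}$ and $j\in\overline{G\cup\{n\}}$, which proves the claim.
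\smallskip

We show by induction that, for every initial segment of length at least $\rho$ and every $\theta>1/\rho$, there are $\theta$-thin matrices indexed by the segment all of whose off-diagonal patterns are proper traces. The first $\rho$ elements have type $E$, and no non-empty proper subset of them is saturated. So all their subsets are traces. For this segment take $X=\{0,1\}^\rho$ and $U_j(x,y)=\one[x_j=y_j]$.

Suppose that the matrices have been constructed for the predecessors of $n$. Call a trace $G$ \emph{free} if both $G$ and $G\cup\{n\}$ are traces on the extended segment. For a non-free $G$, let $A_G$ be the set of pairs whose pattern contains $G$. If $n\in\overline G$, let $V_G$ be the all-$1$ matrix. Otherwise the claim applies, and we let $V_G=U_j$. In both cases, at a pair of $A_G$ with pattern $G'$ the matrix $V_G$ equals $\one[n\in\overline{G'}]$. So the matrices $V_G$ agree on the overlaps of the sets $A_G$.

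Glue them by Lemma~\ref{lem:glue}, call the result $U_n$, and replace the earlier matrices by their $m$-th tensor powers. Consider a word whose pattern in the earlier matrices is the trace $G$. If $G$ is free, then either value of $U_n$ gives a trace. If not, then the word lies in $A_G^m$, and so $U_n=\one[n\in\overline G]$ there. This again gives a trace. Off-diagonal patterns remain proper, and the loss in $\theta$ is arbitrarily small. This completes the induction.

Finally, for each $e\in E$ pick an element $j_e$ of type $\cl\{e\}$, and put $U_e=U_{j_e}$. The set $\{j_e\}$ is saturated. So a closed set $S$ contains $j_e$ if and only if $e\in H(S)$. Moreover, $H(S)\neq E$ when $S\neq\widetilde E$. Hence the off-diagonal patterns of $(U_e)_{e\in E}$ lie in $\M\setminus\{E\}$.
\end{proof}

\section{Closure systems from relations}\label{sec:frames}
In this section we turn a relation on $L$ into a weighted closure system. We first build a function whose forbidden values occur in cancelling pairs. We then remove each pair, using the solution to a problem of lower order. The plan is modelled on the Whitney trick in topology. The cubes below play the role that octahedra play in the theory of integral designs \cite{GJ}.

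All groups are countable and abelian. We fix $d\geq1$. The words `hull' and `dense' refer to order $d$ unless another order is named.

\subsection{Toolkit}
Taking the hull is monotone and idempotent, and commutes with translations. A homomorphism maps the hull of a set into the hull of its image. Multiplying congruences gives
\begin{equation}\label{eq:sum}
 \hull{K}_d+\hull{K'}_d\subseteq\hull{K+K'}_d.
\end{equation}
A relation $g\in\hull{K}_d$ involves only finitely many group elements. So, if it holds in an increasing union of groups, then it holds in one of them.

For $\gamma\in\Gamma^n$ define the \emph{cube} $\Delta(\gamma)=\prod_{i=1}^n([0]-[\gamma_i])$. The cubes span $I^n$ as an abelian group, and so do their translates by any fixed element. Expanding a cube shows that, for all $f,u_1,\dotsc,u_{d+1}$,
\begin{equation}\label{eq:cube}
 f\in\Bigl\langle\Bigl\{f+\sum_{j\in\omega}u_j:\emptyset\neq\omega\subseteq[d+1]\Bigr\}\Bigr\rangle_d,
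\end{equation}
where $[d+1]=\{1,\dotsc,d+1\}$. For $n\geq d+1$ and each non-empty $U\subseteq[d+1]$, fix a surjection $\phi_U\colon[n]\to U$. Let $\gamma^{U,\omega}$ be obtained from $\gamma$ by replacing $\gamma_i$ with $0$ whenever $\phi_U(i)\notin\omega$. Then $\gamma^{U,\omega}=\sum_{j\in\omega}\gamma^{U,\{j\}}$. Also, $\Delta(\gamma^{U,\omega})$ equals $\Delta(\gamma)$ if $U\subseteq\omega$, and vanishes otherwise. Therefore
\begin{equation}\label{eq:omega}
 \sum_{U\neq\emptyset}(-1)^{\abs{U}-1}\Delta(\gamma^{U,\omega})=\Delta(\gamma)\qquad\text{for every }\omega\neq\emptyset.
\end{equation}

A \emph{frame} is a finite set $\Sigma$ of \emph{letters} with a non-empty family of subsets, called \emph{blocks}. It is a \emph{$k$-frame} if any $k$ blocks, not necessarily distinct, have a common letter. Every frame counts as a $0$-frame. A function $f\colon2^\Sigma\to\Gamma$ \emph{ignores} $B$ if $f(S)=f(S\setminus B)$ for all $S$. It is \emph{admissible} if it is a sum of functions each of which ignores a block. Let $C(\Sigma,\Gamma)$ be the group of admissible functions. By M\"obius inversion, they are exactly the functions
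\begin{equation}\label{eq:mobius}
 f(S)=\sum_B c_B\one[S\subseteq B],\qquad c_B\in\Gamma,
\end{equation}
where $B$ ranges over the sets that contain a block. The goal of this section is the following.

\begin{proposition}\label{prop:goal}
If $L$ is $d$-dense and $0\in\hull{L}_{d+1}$, then there are a $(d+1)$-frame $\Sigma$ and $f\in C(\Sigma,\Lambda)$ such that $f(\emptyset)=0$ and $f(S)\in L$ for all $S\neq\emptyset$.
\end{proposition}

We need two ways to enlarge a frame. A \emph{refinement} of $\Sigma$ is a frame $\Sigma'$ together with a surjection $\pi\colon2^{\Sigma'}\to2^\Sigma$ that preserves unions and satisfies $\pi^{-1}(\emptyset)=\{\emptyset\}$. We also require that $\pi^*B=\{y:\pi(\{y\})\subseteq B\}$ be a block whenever $B$ is. Composition with $\pi$ then embeds $C(\Sigma,\Gamma)$ in $C(\Sigma',\Gamma)$. A \emph{$k$-cover} of a set $\Sigma$ is a frame $\Sigma'$ with a surjection $\pi\colon\Sigma'\to\Sigma$ such that any $k$ blocks have a common letter in every fibre of $\pi$.

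A \emph{constraint} on $\Sigma$ is a family $\K=(K_S)_{S\subseteq\Sigma}$ of subsets of $\Gamma$ such that $0\in\hull{K_\emptyset}_d$ and $K_S$ is dense for all $S\neq\emptyset$. An admissible function $f$ on a refinement or a cover $\Sigma'$ \emph{obeys} $\K$ if $f(S)\in K_{\pi S}$ for all $S\subseteq\Sigma'$. The constraint is \emph{solvable} on $\Sigma'$ if, in the group $C(\Sigma',\Gamma)$, the zero function lies in the hull of the obeying functions. In that case an obeying function exists.

\begin{proposition}\label{prop:induction}
For $0\leq k\leq d$ and every group $\Gamma$, the following hold.
\begin{enumerate}
\item Every constraint on a $k$-frame is solvable on some refinement that is a $k$-frame.
\item Every constraint on a finite set is solvable on some $k$-cover.
\end{enumerate}
\end{proposition}

\subsection{Pairing the forbidden values}
Let $Z$ be a refinement of $\Sigma$, and let sets $O_G\subseteq\Gamma$ be given for all non-empty $G\subseteq\Sigma$. Call $f\colon2^Z\to\Gamma$ \emph{paired} if the non-empty sets $S$ with $f(S)\notin O_{\pi S}$ can be covered by disjoint pairs $\{S,S\cup\{v\}\}$ of non-empty sets, with $f$ and $\pi$ constant on each pair. The next lemma uses no density, and holds for every order $d\geq1$.

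\begin{lemma}\label{lem:pair}
Let $\Sigma$ be a $k$-frame with $1\leq k\leq d$, and let $Y$ be a finite subset of $\bigcap_{G\neq\emptyset}\hull{O_G}_d$. Then $\Sigma$ has a refinement $Z$ that is a $k$-frame and has the following property. For each $g\in Y$, the constant function $g$ lies in the hull of a finite set of paired functions $f\in C(Z,\Gamma)$ with $f(\emptyset)=g$.
\end{lemma}
\begin{proof}
Let $P$ be the set of non-empty subsets of $\Sigma$. We take $Z=Z_0\cup T$, where $Z_0=(P\times[d+1])\cup R$, the set $R$ is a disjoint copy of $P\times[n]$ for a large $n$, and $T$ is chosen later. On $Z_0$ the map $\pi$ sends a letter to its first coordinate. The blocks are the sets $\pi^*B$, for the blocks $B$ of $\Sigma$, and the sets $B_i=P\times([d+1]\setminus\{i\})$. Any $k$ of them share a letter $(\{y\},i)$, because $\Sigma$ is a $k$-frame and $k\leq d$. Let $\veps_i(S)$ be $1$ if $S$ meets $P\times\{i\}$, and $0$ otherwise. Any function of $\veps_i(S)$ and $S\cap(R\cup T)$ ignores $B_i$.

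For a function $f$ on $2^{Z_0}$ and $G\in P$, put
\[
 \mu_G(f)=\sum_{S\subseteq Z_0,\ \pi S=G}(-1)^{\abs{S}}[f(S)].
\]
Consider a function
\begin{equation}\label{eq:selector}
 f(S)=g+\sum_Q\one[S\cap R=Q]\sum_{i=1}^{d+1}\veps_i(S)\gamma_{Q,i},
\end{equation}
where $Q$ runs over some distinct non-empty subsets of $R$. We claim that
\begin{equation}\label{eq:law}
 \mu_G(f)=\mu_G(g)+[g]\sum_{Q:\ \pi Q=G}(-1)^{\abs{Q}}\Delta(\gamma_Q).
\end{equation}
Indeed, suppose that $\pi Q\subseteq G$, and sum over all $S$ with $\pi S\subseteq G$ and $S\cap R=Q$. The sum of $(-1)^{\abs{S}}[f(S)]$ factors as $(-1)^{\abs{Q}}[g]\Delta(\gamma_Q)$, while the sum of $(-1)^{\abs{S}}[g]$ is zero. M\"obius inversion in $G$ gives \eqref{eq:law}.

Fix $g\in Y$. As $\mu_G(g)$ is a multiple of $[g]$, there is a finite list of signs $\sigma$ and tuples $\gamma$ such that $\mu_G(g)+[g]\sum\sigma\Delta(\gamma)\in\Z O_G$. For each $G$, each term $(\sigma,\gamma)$ of its list, and each non-empty $U\subseteq[d+1]$, choose a separate set $Q\subseteq R$ with $\pi Q=G$ and $(-1)^{\abs{Q}}=\sigma(-1)^{\abs{U}-1}$. For $\omega\subseteq[d+1]$, let $f_\omega$ be the function \eqref{eq:selector} with $\gamma_Q=\gamma^{U,\omega}$. Then $f_\omega=g+\sum_{j\in\omega}(f_{\{j\}}-g)$. By \eqref{eq:omega} and \eqref{eq:law}, we have $\mu_G(f_\omega)\in\Z O_G$ for all $G\in P$ and $\omega\neq\emptyset$.

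So, for $\omega\neq\emptyset$, the non-empty sets $S\subseteq Z_0$ with $f_\omega(S)\notin O_{\pi S}$ split into couples $\{S,S'\}$ of opposite parity on which $f_\omega$ and $\pi$ are constant. It remains to connect the two members of each couple. Let $T$ have one letter $t$ for each couple $\{S_t,S_t'\}$, over all $g$ and $\omega$, and put $\pi(\{t\})=\pi S_t$. Extend every $f_\omega$ to $2^Z$ by
\[
 f_\omega(S)=f_\omega(S_t)\ \text{ if }S\cap T=\{t\},\qquad f_\omega(S)=g\ \text{ if }\abs{S\cap T}\geq2.
\]
The extensions are admissible and still satisfy $f_\omega=g+\sum_{j\in\omega}(f_{\{j\}}-g)$. By \eqref{eq:cube}, $g$ lies in the hull of the $f_\omega$ with $\omega\neq\emptyset$.

We check that each such $f_\omega$ is paired. If $t$ comes from a couple of $f_\omega$, pair $S_t$ with $S_t\cup\{t\}$, and $S_t'$ with $S_t'\cup\{t\}$. The sets $S\cup\{t\}$ with $S\subseteq Z_0$ and $\pi S\subseteq\pi S_t$ form a hypercube on which $f_\omega$ and $\pi$ are constant. We have used two of its vertices, of opposite parity. Its other vertices have a perfect matching, which can be read off a Hamiltonian cycle. Pair each remaining set $S$ that meets $T$ with the set obtained by adding or removing the letter $(\pi(S\cap T),1)$ of $P\times[d+1]$. This operation preserves $f_\omega$ and $\pi$, and does not enter the hypercubes just used.
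\end{proof}

\subsection{Removing the pairs}
\begin{lemma}\label{lem:repair}
Let $1\leq k\leq d+1$, and assume Proposition~\ref{prop:induction}(b) for $k-1$. Let $\K$ be a constraint on a frame $\Sigma$. Let $A$ and $Z$ be refinements of $\Sigma$, where $A$ is a $(k-1)$-frame and $Z$ is a $k$-frame. For $G\subseteq\Sigma$ put
\[
 O_G=\{g\in C(A,\Gamma): g(S')\in K_{G\cup\pi S'}\text{ for all }S'\subseteq A\}.
\]
Let $\mathcal F$ be a finite set of paired functions $f\in C(Z,C(A,\Gamma))$ with $f(\emptyset)\in O_\emptyset$. Then there are a $k$-frame $\Sigma'$ refining $\Sigma$ and a homomorphism $\tau\colon C(Z,C(A,\Gamma))\to C(\Sigma',\Gamma)$ such that $\tau\mathcal F$ lies in the hull of the functions that obey $\K$.
\end{lemma}
\begin{proof}
Let $e=\{S,S\cup\{v_e\}\}$ be a pair belonging to some $f\in\mathcal F$. Pairs of different functions are regarded as different. The sets
\[
 K_{\pi S\cup\pi S'}-f(S)(S'),\qquad S'\subseteq A,
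\]
are dense because $S\neq\emptyset$, and they are the same for both members of $e$. They form a constraint on $A$. It is solvable on some $(k-1)$-cover $A_e$ of $A$.

Let $A'$ be the fibre product of all the $A_e$ over $A$. Its elements are the tuples $(a,(a_e)_e)$ with $a\in A$ and with $a_e\in A_e$ lying over $a$. Put $\Sigma'=Z\sqcup A'$, with the induced map $\pi$ to $2^\Sigma$. We give $\Sigma'$ two kinds of blocks:
\begin{itemize}
\item the union of a block of $Z$ and the preimage of a block of $A$;
\item for each $e$, the union of $\{v_e\}$ and the preimage of a block of $A_e$.
\end{itemize}
The blocks of the first kind make $\Sigma'$ a refinement of $\Sigma$. Take any $k$ blocks. If all are of the first kind, they meet in $Z$. If all come from the same $e$, they contain $v_e$. Otherwise at most $k-1$ of them are of the first kind, and at most $k-1$ come from any one $e$. Choose $a\in A$ common to the corresponding blocks of $A$. For each $e$, choose $a_e$ over $a$ common to the corresponding blocks of $A_e$. This gives a common letter in $A'$. So $\Sigma'$ is a $k$-frame.

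Regard functions on $2^A$ and on $2^{A_e}$ as functions on $2^{A'}$. For $S\subseteq Z$ and $S'\subseteq A'$ define $(\tau f)(S\cup S')=f(S)(S')$. This function is admissible, by the blocks of the first kind. For $f\in\mathcal F$ consider the functions
\[
 S\cup S'\mapsto f(S)(S')+\sum_e\one[S\in e]\,h_e(S'),
\]
where $e$ runs over the pairs of $f$, and $h_e$ obeys the constraint attached to $e$. They are admissible, since $\one[S\in e]$ ignores $v_e$. They obey $\K$: when $S$ lies in a pair this follows from the choice of $h_e$, and for all other $S$ we have $f(S)\in O_{\pi S}$. By \eqref{eq:sum}, their hull contains $\tau f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
We use induction on $k$. For $k=0$, declare all subsets of $\Sigma$ to be blocks. Then every function is admissible, and both parts follow from \eqref{eq:sum}.

We first record a consequence of (a) for a given $k$. Suppose that finitely many constraints on a $k$-frame are given. Then there is a tower of successive refinements $A_1,A_2,\dotsc$, all $k$-frames, such that in the group $C=\bigcup_n C(A_n,\Gamma)$ the following holds for each given constraint $\K$.
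\begin{equation}\label{eq:tower}
\begin{minipage}{0.8\textwidth}
The set of functions obeying $\K$ has $0$ in its hull. If $K_\emptyset$ is dense, then this set is dense in $C$.
\end{minipage}
\end{equation}
Indeed, to put a function $f\in C(A_n,\Gamma)$ in the hull, apply (a) to the latest frame of the tower and the constraint $(K_{\pi S}-f(S))_S$. There are only countably many such tasks, so we can schedule all of them.

\smallskip
\textbf{(a) for $k$ implies (b) for $k$.} We use induction on $\abs{\Sigma}$, the case $\Sigma=\emptyset$ being trivial. Let $z\in\Sigma$, and regard $\{z\}$ as a frame with the single block $\{z\}$. Each $G\subseteq\Sigma\setminus\{z\}$ gives a constraint $(K_G,K_{G\cup\{z\}})$ on this frame. Take a tower as in \eqref{eq:tower}, and let $O_G\subseteq C$ be the corresponding sets of obeying functions. They form a constraint on $\Sigma\setminus\{z\}$ with values in $C$. It is solvable on a $k$-cover $Z$, and the relation that shows this uses only values in some $C(A_n,\Gamma)$. Let the blocks of $Z\sqcup A_n$ be the unions of a block of $Z$ and a block of $A_n$, and map $A_n$ to $z$. This is a $k$-cover of $\Sigma$. Identifying $f$ with the function $S\cup S'\mapsto f(S)(S')$ shows that $\K$ is solvable on it.

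\smallskip
\textbf{(a) and (b) for $k-1$ imply (a) for $k$.} Let $\K$ be a constraint on a $k$-frame $\Sigma$. Regard $\Sigma$ as a $(k-1)$-frame, and take a tower as in \eqref{eq:tower} for the constraints $(K_{G\cup S})_S$ with $G\subseteq\Sigma$. Let $O_G\subseteq C$ be their sets of obeying functions. Then $O_G$ is dense for $G\neq\emptyset$, and $0\in\hull{Y}_d$ for some finite $Y\subseteq O_\emptyset$.

Apply Lemma~\ref{lem:pair} to $Y$ in the group $C$. We obtain a $k$-frame $Z$ and a finite set $\mathcal F$ of paired functions with $f(\emptyset)\in Y$. The hull of $\mathcal F$ contains the constant functions with values in $Y$, and hence it contains $0$. All these data involve only values in some $C(A_n,\Gamma)$. Lemma~\ref{lem:repair}, with $A=A_n$, now shows that $\K$ is solvable on a $k$-frame.
\end{proof}

\subsection{Gaining one more order}
Assume now that $L$ is $d$-dense and that $0\in\hull{L}_{d+1}$. Lemma~\ref{lem:repair} is available for $k=d+1$. To use it, we have to lift the relation of order $d+1$ from elements of $L$ to functions on a $d$-frame.

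Let $\Xi$ be a finite set with integer weights $\mu$. The \emph{law} of a map $v$ from $\Xi$ to a group is $\sum_\xi\mu(\xi)[v(\xi)]$. A \emph{design} consists of $(\Xi,\mu)$, a point $o\in\Xi$ of weight $1$, and a group $V$ of functions $\Xi\to\Lambda$. We require that $V$ contain the constants, and that the law of every finite tuple of members of $V$ lie in $I^{d+2}$. An \emph{extension} of a design is a design $(\Xi',\mu',o,V')$ with a surjection $\Xi'\to\Xi$ under which $V$ pulls back into $V'$, and for which $o$ is the only point over $o$.

By assumption, $[0]-\sum A_i[\alpha_i]\in I^{d+2}$ for some integers $A_i$. This gives an initial design on $\Xi=L\cup\{0\}$, with $o=0$ and $\mu(\alpha_i)=-A_i$. Its group $V$ is generated by the constants and the inclusion $\iota\colon\Xi\to\Lambda$.

\begin{lemma}\label{lem:design}
Suppose that a design has more than one point, and that $w\in V$. Then in some extension $w$ lies in the hull of the $L$-valued members of $V'$.
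\end{lemma}
\begin{proof}
Since $L$ is dense, $w$ lies in the hull of the functions $w-w(o)+\alpha$ with $\alpha\in L$. We can treat these one after another, so assume that $w(o)\in L$.

Fix $\xi_0\neq o$. Write the law of $w$ as $-[w(\xi_0)]\sum\sigma\Delta(\gamma)$, with signs $\sigma$ and tuples $\gamma\in\Lambda^{d+2}$. For each term and each non-empty $U\subseteq[d+1]$, add a copy of $\{0,1\}^{d+2}$ over $\xi_0$. Give its point $\veps$ the weight $\sigma(-1)^{\abs{U}-1+\sum\veps_i}$. Adjoin to $V$ the functions $u_1,\dotsc,u_{d+1}$ that vanish on the old points and equal $u_j(\veps)=\sum_i\veps_i\gamma_i^{U,\{j\}}$ on this copy. Every function is affine on each copy, so we still have a design.

Put $w_\omega=w+\sum_{j\in\omega}u_j$. By \eqref{eq:cube}, $w$ lies in the hull of the $w_\omega$ with $\omega\neq\emptyset$. By \eqref{eq:omega}, each of them has law $0$. Let $e=(\omega,\beta)$, where $\beta\notin L$ is a value of $w_\omega$. Then the level set $\Xi_e=w_\omega^{-1}(\beta)$ has total weight zero and does not contain $o$.

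Apply Proposition~\ref{prop:induction}(b), with $k=d$, to the constraint $(\{0\},L-\beta)$ on a single letter. We obtain a $d$-frame $A_e$. Let $H_e$ be the group of admissible functions on it that vanish at $\emptyset$. The hull of the obeying functions contains $0$. This is true in $H_e$ as well, as one sees by applying the retraction $h\mapsto h-h(\emptyset)$.

For any admissible function $h$ on a $d$-frame, with values in any group,
\begin{equation}\label{eq:null}
 \sum_S(-1)^{\abs{S}}[h(S)]\in I^{d+1}.
\end{equation}
To see this, use \eqref{eq:mobius} to write $[h(S)]=\prod_B\bigl([0]+\one[S\subseteq B]([c_B]-[0])\bigr)$, and expand. A term that involves at most $d$ sets $B$ sums to zero, since those sets have a common letter. The other terms lie in $I^{d+1}$.

Give each non-empty $S\subseteq A_e$ the weight $-(-1)^{\abs{S}}$. These weights sum to $1$. By \eqref{eq:null}, the law of any tuple from $H_e$ is $[0]+\eta_e$ for some $\eta_e\in I^{d+1}$.

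Now replace each point $\xi$ by all the tuples $(\xi,(S_e))$, with the product weights. Here $e$ runs over the indices with $\xi\in\Xi_e$, and $S_e$ is a non-empty subset of $A_e$. For $h\in H_e$, adjoin to $V$ the function $\tilde h$ that equals $h(S_e)$ over $\Xi_e$ and vanishes elsewhere. Consider a tuple made of an old tuple $v$ and some of the new functions. Modulo $I^{d+2}$, its law is
\[
 \sum_\xi\mu(\xi)[v(\xi)]\prod_{e:\ \xi\in\Xi_e}([0]+\eta_e)\equiv\sum_\xi\mu(\xi)[v(\xi)]+\sum_e\mu(\Xi_e)\eta_e\equiv0.
\]
So we have an extension. The functions $w_\omega+\sum_\beta\tilde h_{\omega,\beta}$, with each $h_{\omega,\beta}$ obeying its constraint, are $L$-valued. By \eqref{eq:sum}, their hull contains $w_\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:goal}]
Starting from the initial design, apply Lemma~\ref{lem:design} countably many times. We obtain a tower of extensions $(\Xi_n,\mu_n,o,V_n)$ such that the set $K$ of $L$-valued functions is dense in $\bigcup_nV_n$. Apply Proposition~\ref{prop:induction}(b), with $k=d$, to the constraint $(\{0\},K-\iota)$ on a single letter. This gives a $d$-frame $A$ and, for some $n$, a function $h\in C(A,V_n)$ with $h(\emptyset)=0$ and $\iota+h(S)\in K$ for all $S\neq\emptyset$.

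For $\xi\in\Xi_n$ define $g_\xi\in C(A,\Lambda)$ by $g_\xi(S)=\iota(\xi)+h(S)(\xi)$. If $\xi\neq o$, then all values of $g_\xi$ lie in $L$. The function $g_o$ vanishes at $\emptyset$, and its other values lie in $L$. Write $\iota+h$ in the form \eqref{eq:mobius}, with coefficients $c_B\in V_n$. Then $g_\xi$ is the image of the tuple $(c_B(\xi))_B$ under a fixed homomorphism. Hence $\sum_\xi\mu_n(\xi)[g_\xi]\in I^{d+2}$ in the group ring of $C(A,\Lambda)$. As $\mu_n(o)=1$, we conclude that $g_o\in\hull{O}_{d+1}$, where $O$ is the set of $L$-valued functions in $C(A,\Lambda)$.

Apply Lemma~\ref{lem:pair} to the one-letter frame and $Y=\{g_o\}$, with $d+1$ in place of both $d$ and $k$. It gives a $(d+1)$-frame $Z$ and a function $f\in C(Z,C(A,\Lambda))$ that is paired with respect to $O$ and has $f(\emptyset)=g_o$. Finally, apply Lemma~\ref{lem:repair} with $k=d+1$ to $f$ and the constraint $(\{0\},L)$. It gives a $(d+1)$-frame with a function that obeys this constraint.
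\end{proof}

\section{Proofs of Theorem~\ref{thm:lower} and its corollaries}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\Sigma$ and $f$ from Proposition~\ref{prop:goal}, and write $f$ in the form \eqref{eq:mobius}. Let $E$ be the family of subsets of $\Sigma$ that contain a block. The sets $E_S=\{B\in E:S\subseteq B\}$, for $S\subseteq\Sigma$, form a closure system on $E$, and $\sum_{B\in E_S}c_B=f(S)$. Since $0\notin L$, we have $E_S\neq E$ for $S\neq\emptyset$. Any $d+1$ members of $E$ share a letter $y$, and so they lie in $E_{\{y\}}$.

Let $\theta>1/(d+2)$, and take $\theta$-thin matrices $(U_B)_{B\in E}$ on a set $X$ from Theorem~\ref{thm:closure}. For each $m$, the matrix $\sum_Bc_BU_B^{\otimes m}$ has $f(\emptyset)=0$ on the diagonal. Each of its other entries is $f(S)$ for some $S\neq\emptyset$. So it is an $L$-matrix of size $\abs{X}^m$. Its rank is at most $\abs{E}\abs{X}^{\theta m}$, because the rank of an integer matrix over any field is at most its rank over $\Q$. Hence $N(r,L)=\Omega(r^{1/\theta})$ for every $\theta>1/(d+2)$.
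\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The upper bounds come from Theorem~\ref{thm:upper}. The lower bound in (a) is trivial, and that in (b) is Theorem~\ref{thm:square}. In (c), the set $L$ satisfies a primitive linear relation. Every element of $\Lambda$ is an integer combination of elements of $L$, and adding a multiple of the relation makes the coefficients sum to $1$. So $L$ is $1$-dense, and Theorem~\ref{thm:lower} applies with $d=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
Let $k=\abs{L}$. We claim that $L$ is $(k-1)$-dense in $\Lambda=\F_p$. Each quotient $I^j/I^{j+1}$ with $j\geq1$ is cyclic of order at most $p$. So $I/I^k$ has at most $p^{k-1}$ elements. The map $[x]\mapsto(x,x^2,\dotsc,x^{k-1})$ induces a homomorphism $I/I^k\to\F_p^{k-1}$. Since Vandermonde matrices are invertible, the image of $I\cap\Z L$ is already all of $\F_p^{k-1}$. Hence $I=(I\cap\Z L)+I^k$, which proves the claim.

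It follows that $D(L)=k$, and that $L$ is also $(k-2)$-dense when $k\geq 3$. For such $k$, apply Theorem~\ref{thm:upper}, and Theorem~\ref{thm:lower} with $d=k-2$. For $k\leq2$, use Corollary~\ref{cor:three}.
\end{proof}

\section{Remarks and open problems}
\begin{itemize}
\item We conjecture that $N(r,L)=r^{D(L)-o(1)}$ for every $L$. We have proved this only when $D(L)\leq3$ or $L$ is $(D(L)-2)$-dense. The first open case consists of the sets with $D(L)=4$ that are not $2$-dense. Density is needed in Lemma~\ref{lem:repair}, where the values to be repaired are arbitrary elements of the group.

\item We do not know whether the $o(1)$ term in Theorem~\ref{thm:lower} can be removed. It enters only through Lemma~\ref{lem:glue}. In particular, is $N(r,L)=\Theta(r^{\abs{L}})$ for every $L\subseteq\F_p\setminus\{0\}$? By \cite{Bukh,RY} the answer is yes for $\abs{L}\leq3$.

\item Theorem~\ref{thm:closure} applies to the flats of every matroid, representable or not. It would be interesting to find a matroid for which the endpoint bound, rank $O(\abs{X}^{1/\rho})$ with $\rho$ the rank of the matroid, cannot be attained by arbitrarily large $X$.
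\end{itemize}

\begin{thebibliography}{9}
\bibitem{BFKS} L.~Babai, P.~Frankl, S.~Kutin and D.~\v{S}tefankovi\v{c}. Set systems with restricted intersections modulo prime powers. \emph{J. Combin. Theory Ser. A} 95 (2001), 39--73.
\bibitem{Bukh} B.~Bukh. Ranks of matrices with few distinct entries. \emph{Israel J. Math.} 222 (2017), 165--200.
\bibitem{FW} P.~Frankl and R.~M.~Wilson. Intersection theorems with geometric consequences. \emph{Combinatorica} 1 (1981), 357--368.
\bibitem{Furedi} Z.~F\"uredi. On finite set-systems whose every intersection is a kernel of a star. \emph{Discrete Math.} 47 (1983), 129--132.
\bibitem{GJ} J.~E.~Graver and W.~B.~Jurkat. The module structure of integral designs. \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.
\bibitem{KT} A.~Kupavskii and N.~Terekhov. Almost entropic matroids and $(k,L)$-systems. arXiv:2610.27892, 2026.
\bibitem{RY} F.~Rakhmonov and C.~H.~Yip. Low-rank matrices with three prescribed off-diagonal values over $\F_p$. arXiv:2610.39908, 2026.
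\bibitem{RT} V.~R\"odl and E.~Tengan. A note on a conjecture by F\"uredi. \emph{J. Combin. Theory Ser. A} 113 (2006).
\end{thebibliography}

\end{document}
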